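# Characterization, Maximum Entropy and Limit Theorems for Bivariate Archimedean Copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archimedean copulas are among the most widely used dependence models, yet the property that singles them out, associativity, is algebraic. Alsina, Frank and Schweizer, and later Nelsen, asked for a statistical property of two random variables that forces their copula to be associative, and for arguments supporting the Archimedean assumption comparable to those supporting normality. We answer both questions without any smoothness assumption, the Kendall distribution function taking the role of the variance. First, the copula $C$ of $(U,V)$ is associative if and only if $U$ and $C(U,V)$ are quasi-independent. Second, the associative copula $C^*$ with the same Kendall distribution function as $C$ has maximal entropy among all such copulas, and we compute both the maximum and the deficit of $C$. Third, a uniformly random ranking of $n$ observations with an arbitrarily prescribed empirical Kendall distribution has empirical copula within $O(n^{-1/2})$ of the corresponding associative copula. The tails are sub-Gaussian with absolute constants, and the rate is optimal. Finally, repeated random exchanges between independent copies drive every copula $C$ to $C^*$.

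**Contents.** 1 Introduction · 2 Notation and preliminaries · 3 Identifiability via insertion measures · 4 A statistical characterization of associativity · 5 Maximum entropy · 6 Convergence of conditioned rank data · 7 Convergence under repeated exchange · Appendix A Auxiliary proofs

## 1 Introduction

A bivariate copula $C$ is called Archimedean if there is a continuous, convex, strictly decreasing function $\varphi\colon[0,1]\to[0,\infty]$ with $\varphi(1)=0$ such that
$$C(x,y)=\varphi^{-1}\big(\min\{\varphi(x)+\varphi(y),\varphi(0)\}\big).$$
Archimedean copulas and their ordinal sums are exactly the solutions of $C(C(x,y),z)=C(x,C(y,z))$ among copulas (see [2]). This equation feeds a probability back into a distribution function, and its meaning for the underlying random variables is not apparent. The problem lists of Alsina, Frank and Schweizer [1] and of Nelsen [18] therefore raise two questions, which we paraphrase.

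**(A)** Which statistical properties of two random variables ensure that their copula is Archimedean or, more generally, associative?

**(B)** Many statistical arguments justify an assumption of normality. Do similar arguments justify the assumption that a copula is Archimedean?

Several partial answers are known. Frailty models [16, 21] explain the subclass with completely monotone $\varphi^{-1}$. Oakes [21] characterized smooth Archimedean models through the cross-ratio function, which requires a density. The representations in [12, 17] cover all Archimedean copulas, but are expressed through a transformation of the margins by the unknown generator. Limit theorems for tails [13] lead to the Clayton family, and maximizing entropy for a given Kendall's $\tau$ leads to the Frank family [15, 22, 23]. We know of no variational principle or limit theorem in the literature that produces the whole class.

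Our starting point is an idea of Dietrich and Trutschnig [10]. To identify an Archimax copula, they first pass to the Archimedean copula with the same Kendall distribution function and then treat what remains as a second parameter. We apply this splitting to arbitrary copulas. Let $(U,V)\sim C$ and $Z=C(U,V)$. The first parameter is the distribution function $F$ of $Z$ or, equivalently, the associative copula $C^*$ with Kendall distribution function $F$. The second is the way in which $U$ and $Z$ are coupled. The two parameters identify $C$, and $C^*$ turns out to correspond to the most random coupling compatible with $Z\le U$.

This leads to counterparts of four classical facts about the normal law.

*Invariance.* Two independent copies of a random variable have a rotation invariant joint law exactly when the variable is centered normal. We show that $C$ is associative exactly when the joint law of two independent copies of $(U,Z)$ is invariant under exchanging the two values of $Z$ whenever the constraint $Z\le U$ allows it. This is the quasi-independence familiar from truncated data [24]. It involves neither a generator nor derivatives, and it answers (A).

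*Entropy.* The normal law maximizes entropy for a given variance. We show that, if $F$ has density $f$, the mutual information of $U$ and $V$ satisfies
$$\operatorname{MI}(C)\ \ge\ \int_0^1 f(t)\log f(t)\,dt-\int_0^1\log\big(F(t)-t\big)\,dt-2 .$$
When the right-hand side is finite, equality holds exactly for associative $C$.

*Conditioning.* The coordinates of a uniform point on a high-dimensional sphere look normal. We show that a ranking $\sigma$ of $n$ observations, chosen uniformly among those with any given empirical Kendall distribution, has an empirical copula $C_\sigma$ with
$$\mathbb P\big[d_\infty(C_\sigma,C_\sigma^*)>\varepsilon\big]\le c_1e^{-c_2n\varepsilon^2}$$
for absolute constants $c_1,c_2$.

*Attraction.* Iterating $X\mapsto(X+X')/\sqrt2$ preserves the variance of a centered law and leads to the normal law. We show that iterating a random exchange between two independent copies preserves $F$ and leads from every copula $C$ to $C^*$.

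Question (B) is not a formal conjecture, and the last three results are the sense in which we answer it.

The closest earlier work is that of Kenyon, Král', Radin and Winkler [15] on permutation limits. They introduced the law of $(U,Z)$ in the form of insertion measures, expressed the entropy through it, and found the maximizers when finitely many moments of $(U,Z)$ are fixed. The correspondence in Theorem 1 and the identity in Lemma 4 go back to them. We prove both in the general and quantitative form needed here. Our contribution consists of Theorems 2–5. Theorem 4 is similar in spirit to the results on graphs with given degrees in [6]. It does not follow from the large deviation principle used in [15], since the conditioning events may be superexponentially rare and the limits may be singular. Like the two questions, all our results are bivariate. For Kendall distribution functions in higher dimensions see [9, 11].

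Section 2 fixes notation and recalls the known facts we use. Section 3 shows that the law of $(U,Z)$ identifies the copula. Section 4 answers (A), and Sections 5–7 treat entropy, conditioning and attraction. Two technical proofs are deferred to Appendix A.

## 2 Notation and preliminaries

### 2.1 General notation and conventions

We write $\mathbb I=[0,1]$, and $\lambda,\lambda_2$ for Lebesgue measure on $\mathbb I$ and $\mathbb I^2$. The family $\mathcal C$ of bivariate copulas is compact in the uniform metric $d_\infty$. The measure with distribution function $C$ is $\mu_C$. We set $M(x,y)=\min\{x,y\}$ and $\Pi(x,y)=xy$, and use the conventions $1/0=\infty$, $0\cdot\infty=0$ and $e^{-\infty}=0$.

For probability measures $P,P'$ let $\|P-P'\|=\sup_E|P(E)-P'(E)|$, and let $\operatorname{KL}(P\|P')\in[0,\infty]$ be the relative entropy. Pinsker's inequality states that $2\|P-P'\|^2\le\operatorname{KL}(P\|P')$. The push-forward of $P$ under a map $s$ is $P^s$. The mutual information of a copula is $\operatorname{MI}(C)=\operatorname{KL}(\mu_C\|\lambda_2)$, and its entropy is $-\operatorname{MI}(C)$.

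For $(U,V)\sim C$ put $Z=C(U,V)$, so that $Z\le\min\{U,V\}$. The distribution function $F_C^K$ of $Z$ is the Kendall distribution function of $C$. Given a Kendall distribution function $F$, we denote its probability measure by $\nu$ and set
$$r(t)=F(t)-t\ge0,\qquad N=\{t\in\mathbb I: F(t-)=t\}.$$
For $0\le z\le x\le1$ we define
$$L(x,z)=\int_z^x\frac{dt}{r(t)},\qquad S(x,z)=e^{-L(x,z)} .$$

If $F=F_C^K$, then $F(t-)-t=\mathbb P[Z<t\le U]$. This probability vanishes exactly when $U\ge t$ implies $V\ge t$ almost surely. Hence
$$N=\{t\in\mathbb I:C(t,t)=t\}.$$
In particular, $N$ is closed and contains $0$ and $1$. It also contains all zeros of $r$. We call the maximal open intervals of $\mathbb I\setminus N$ *components*. For $u<t$ with $t\in N$ we have $r(u)\le t-u$. Therefore
$$S(x,z)=0\quad\text{whenever }(z,x]\cap N\neq\emptyset. \tag{1}$$

### 2.2 Preliminaries on associative copulas

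We use three published results.

**(F1)** (See [2].) A copula $C$ is associative if and only if it is an ordinal sum of Archimedean copulas. This means that for every component $(a,b)$ there is a continuous, convex, strictly decreasing $\varphi\colon[a,b]\to[0,\infty]$ with $\varphi(b)=0$ and
$$C(x,y)=\varphi^{-1}\big(\min\{\varphi(x)+\varphi(y),\varphi(a)\}\big)\quad\text{on }[a,b]^2,$$
and that $C=M$ outside these squares. The Archimedean case is $N=\{0,1\}$.

**(F2)** (See [20], and [12] for the Archimedean case.) For every $C\in\mathcal C$ there is exactly one associative copula $C^*$ with $F^K_{C^*}=F^K_C$.

**(F3)** (See [19, Corollary 4.3.5], rescaled to $[a,b]$.) In the situation of (F1), let $G=-1/D^+\varphi$, where $D^+$ is the right derivative. Then
$$\mathbb P[U>x,\ Z\le z]=\varphi(x)G(z),\qquad a<z\le x<b. \tag{2}$$

The function $G$ is non-decreasing and right-continuous. We put $G(a)=G(a+)$ and let $dG$ be its Stieltjes measure on $[a,b)$, with mass $G(a)$ at $a$. Taking $x=z$ in (2) gives $r=\varphi G=-\varphi/D^+\varphi$ on $(a,b)$. Consequently,
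$$S(x,z)=\varphi(x)/\varphi(z),\qquad a\le z<x<b. \tag{3}$$
Since $C$ and $C^*$ have the same set $N$, the copula $C^*$ is Archimedean if and only if $C(t,t)<t$ for all $t\in(0,1)$.

### 2.3 Permutations and empirical copulas

The ranks of a bivariate sample of size $n$ without ties form a permutation $\sigma$ of $\{1,\dots,n\}$. Its *code* is
$$w_i=\#\{j<i:\sigma(j)<\sigma(i)\},\qquad i=1,\dots,n.$$
It is classical that $\sigma\mapsto(w_1,\dots,w_n)$ is a bijection onto $\prod_{i=1}^n\{0,\dots,i-1\}$.

Let $I_i=(\frac{i-1}n,\frac in]$. The empirical copula $C_\sigma$ spreads mass $1/n$ uniformly over the antidiagonal of each square $I_i\times I_{\sigma(i)}$. On the $i$-th antidiagonal we have $C_\sigma=w_i/n$. Thus, as observed in [10, Section 5.1], $F^K_{C_\sigma}$ is exactly the empirical distribution function of $w_1/n,\dots,w_n/n$. Any other interpolation of the empirical copula is within $2/n$ of $C_\sigma$.

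## 3 Identifiability via insertion measures

Let $\Delta=\{(x,z):0\le z\le x\le1\}$. Let $\mathcal P$ be the set of probability measures on $\Delta$ with first marginal $\lambda$, equipped with the weak topology. Its compact subset of measures with second marginal $\nu$ is denoted by $\mathcal P_F$. Following [15], we call the law $\pi_C\in\mathcal P$ of $(U,Z)$ the *insertion measure* of $C$. For example, $\pi_\Pi$ has density $1/x$ on $\Delta$, and
$$\pi_{C_\sigma}=\sum_{i=1}^n\lambda|_{I_i}\otimes\delta_{w_i/n}. \tag{4}$$

We first show that insertion measures control the uniform distance.

**Lemma 1.** *Let $C,D\in\mathcal C$.*

*(i) We have $d_\infty(C,D)\le\|\pi_C-\pi_D\|$.*

*(ii) If a random vector $(X,Y)$ in $\mathbb I^2$ has distribution function $H$ and $(X,D(X,Y))$ has law $\pi_C$, then $d_\infty(C,D)\le2\,d_\infty(H,D)$.*

*Proof.* Fix $(a,y)$ with $\delta:=C(a,y)-D(a,y)\neq0$. Since $C(1,y)=D(1,y)$, there is a smallest $b>a$ with $C(b,y)=D(b,y)$. Put $m=D(b,y)-D(a,y)$ and
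$$E^-=\{(x,z):a<x<b,\ z<D(x,y)\},\qquad E^+=\{(x,z):a<x<b,\ z\le D(x,y)\}.$$
For $(U,V)\sim C$ we have $\mathbb P[a<U<b,\ V\le y]=m-\delta$.

If $\delta>0$, then $C(\cdot,y)>D(\cdot,y)$ on $(a,b)$, so $(U,Z)\in E^+$ implies $V<y$. If $\delta<0$, then $a<U<b$ and $V\le y$ imply $(U,Z)\in E^-$. Hence
$$|\delta|\le\max\{m-\pi_C(E^+),\ \pi_C(E^-)-m\}.$$
Monotonicity of $D$ in its second argument gives $\pi_D(E^-)\le m\le\pi_D(E^+)$, which proves (i). In the situation of (ii) it gives $\pi_C(E^-)\le H(b,y)-H(a,y)\le\pi_C(E^+)$, which proves (ii). ∎

**Theorem 1.** *The map $C\mapsto\pi_C$ is a homeomorphism of $(\mathcal C,d_\infty)$ onto $\mathcal P$. It maps the copulas with Kendall distribution function $F$ onto $\mathcal P_F$.*

*Proof.* If $C_n\to C$ uniformly, then $\mu_{C_n}\to\mu_C$ weakly, and $g(x,C_n(x,y))\to g(x,C(x,y))$ uniformly for every continuous $g$ on $\Delta$. So the map is continuous. It is injective by Lemma 1. Since $\mathcal C$ is compact, it remains to show that the image is dense.

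Given $\pi\in\mathcal P$, draw independent points $(X_i,Z_i)$ from $\pi$ conditioned on $x\in I_i$. Let $\sigma$ have code $w_i=\min\{\lfloor nZ_i\rfloor,i-1\}$, so that $|w_i/n-Z_i|\le1/n$. For continuous $g$, eq. (4) shows that $\int g\,d\pi_{C_\sigma}$ differs by $o(1)$ from $\frac1n\sum_i g(X_i,Z_i)$. This average has mean $\int g\,d\pi$ and variance $O(1/n)$. Hence $\pi_{C_\sigma}\to\pi$ in probability. ∎

All elements of $\mathcal P_F$ share the following properties.

**Lemma 2.** *Let $\pi\in\mathcal P_F$.*

*(i) For $\pi$-almost every $(x,z)$, the interval $(z,x]$ does not meet $N$. In particular, the restriction of $\pi$ to $\{x\in N\}$ is the image of $\lambda|_N$ under $x\mapsto(x,x)$.*

*(ii) We have $\int L\,d\pi=\lambda(\{r>0\})\le1$.*

*Proof.* Let $N_0$ be a countable dense subset of $N$ containing the endpoints of all components. An interval $(z,x]$ that meets $N$ also meets $N_0$. For $t\in N_0$ we have $\pi(\{z<t\le x\})=F(t-)-t=0$, which proves (i). Assertion (ii) follows from Tonelli's theorem and $\pi(\{z\le t<x\})=r(t)$. ∎

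From now on $\pi^*$ denotes the insertion measure of the associative copula with Kendall distribution function $F$. For $\pi\in\mathcal P$ and $(x,z)\in\Delta$ we write
$$R_\pi(x,z)=\pi\big((x,1]\times[0,z]\big).$$

**Lemma 3.** *For every component $(a,b)$, the restriction of $\pi^*$ to $\{a<x<b\}$ is*
$$\mathbf 1\{a\le z<x\}\,|\varphi'(x)|\,dx\,dG(z). \tag{5}$$
*On $\{x\notin N\}$ the measure $\pi^*$ has density*
$$p(x,z)=\mathbf 1\{z<x\}\,\frac{S(x,z)}{r(x)} \tag{6}$$
*with respect to $\lambda\otimes\nu$. Moreover, $R_{\pi^*}(x,z)=r(z)S(x,z)$ on $\Delta$.*

*Proof.* By Lemma 2(i), the events $\{U\in(a,b)\}$ and $\{Z\in[a,b)\}$ coincide almost surely. Differentiating (2) in $x$ shows that, for almost every $x\in(a,b)$,
$$\mathbb P[Z\le z\mid U=x]=G(z)/G(x),\qquad a\le z<x.$$
If $G$ is continuous at $x$, this tends to $1$ as $z\uparrow x$. So there is no mass on the diagonal, and (5) follows.

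Integrating (5) over $x$ gives $d\nu=\varphi\,dG$ on $[a,b)$. Together with $|\varphi'|=\varphi/r$, (3) and (1), this yields (6).

The last identity is clear for $z=x$. If $(z,x]$ meets $N$, both sides vanish. Otherwise $a\le z<x<b$ for some component. For $z>a$ the identity then follows from (2) and (3), and for $z=a$ by right-continuity. ∎

## 4 A statistical characterization of associativity

Call two points $(x,z),(x',z')\in\Delta$ *comparable* if $z'\le x$ and $z\le x'$. The *exchange* $s\colon\Delta^2\to\Delta^2$ is the involution
$$s\big((x,z),(x',z')\big)=\begin{cases}\big((x,z'),(x',z)\big)&\text{if the points are comparable,}\\ \big((x,z),(x',z')\big)&\text{otherwise.}\end{cases}$$
We call $U$ and $Z$ *quasi-independent* if $\pi_C\otimes\pi_C$ is invariant under $s$.

To interpret this, consider an individual from a bivariate population. Then $U$ is the proportion of the population that it exceeds in the first variable, and $Z$ is the proportion that it exceeds in both. Quasi-independence says that, given the values of $U$ and of $Z$ for two individuals, all matchings compatible with $Z\le U$ are equally likely.

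**Theorem 2.** *For $C\in\mathcal C$ with Kendall distribution function $F$, the following are equivalent:*

*(i) $C$ is associative;*

*(ii) $U$ and $C(U,V)$ are quasi-independent;*

*(iii) $R_{\pi_C}(x,z)=r(z)S(x,z)$ for all $(x,z)\in\Delta$.*

*In particular, $C$ is Archimedean if and only if (ii) holds and $C(t,t)<t$ for all $t\in(0,1)$.*

*Proof.* Put $P=\pi_C\otimes\pi_C$. The events $\{z'=x\}$, $\{z=x'\}$ and $\{x=x'\}$ are $P$-null, because $\lambda$ has no atoms.

(i)⇒(ii). Suppose that $x<x'$ do not lie in a common component. Then $[x,x']$ meets $N$, so $z'\ge x$ almost surely by Lemma 2(i). Hence $x$ and $x'$ lie in a common component for almost every comparable pair. By (5), the restriction of $P$ to the comparable pairs over a component $(a,b)$ is
$$\mathbf 1\{\max\{z,z'\}<\min\{x,x'\}\}\,|\varphi'(x)\varphi'(x')|\,dx\,dx'\,dG(z)\,dG(z').$$
This measure is symmetric in $z$ and $z'$.

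(ii)⇒(iii). Write $R=R_{\pi_C}$ and fix $z_0<x_0$. The set
$$E=\{z\le z_0<x\le x_0,\ z'\le x<x'\}\subseteq\Delta^2$$
consists of comparable pairs, and $s(E)=\{z'\le z_0<x\le x_0,\ x<x'\}$. The identity $P(E)=P(s(E))$ reads
$$\int_{z_0}^{x_0}r(x)\,\mathbb P[Z\le z_0\mid U=x]\,dx=\int_{z_0}^{x_0}R(x,z_0)\,dx .$$
Therefore the non-increasing Lipschitz function $g=R(\cdot,z_0)$ satisfies $rg'=-g$ almost everywhere on $[z_0,1]$. Moreover $0\le g\le r$, $g(z_0)=r(z_0)$ and $g(1)=0$.

If $r(z_0)=0$, there is nothing to prove. Otherwise let $x_1$ be the first zero of $g$. Integrating $(\log g)'=-1/r$ gives $g(x)=r(z_0)S(x,z_0)$ for $x<x_1$. Letting $x\uparrow x_1$ shows that $S(x_1,z_0)=0$, so both sides vanish for $x\ge x_1$.

(iii)⇒(i). A measure in $\mathcal P_F$ is determined by $R_\pi$, since $\pi([0,x]\times[0,z])$ equals $x$ for $x\le z$ and $F(z)-R_\pi(x,z)$ for $x>z$. Lemma 3 therefore gives $\pi_C=\pi^*$, and Theorem 1 gives $C=C^*$.

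The final assertion follows from (F1). ∎

**Remark 1.** Condition (ii) treats $U$ and $V$ differently, and symmetry of $C$ is not assumed. It is part of the conclusion.

## 5 Maximum entropy

For a Kendall distribution function $F$ such that $\nu$ has a density $f$, define
$$J(F)=\int_{\mathbb I}f\log f\,d\lambda-\int_{\mathbb I}\log\big(F(t)-t\big)\,dt-2\ \in(-\infty,\infty].$$
If $\nu$ is not absolutely continuous, put $J(F)=\infty$. We begin by transferring mutual information to insertion measures.

**Lemma 4.** *Every $C\in\mathcal C$ satisfies $\operatorname{MI}(C)=\operatorname{KL}(\pi_C\|\pi_\Pi)$.*

*Proof.* Each map $y\mapsto C(x,y)$ is Lipschitz and sends null sets to null sets. If the conditional law of $Z$ given $U=x$ is absolutely continuous, then so is that of $V$. Hence $\pi_C\ll\lambda_2$ implies $\mu_C\ll\lambda_2$, and both sides are infinite unless $\mu_C$ has a density $c$.

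In that case put $j(x,y)=\int_0^xc(t,y)\,dt$. For almost every $y$, the function $j(\cdot,y)$ is the continuous conditional distribution function of $U$ given $V=y$. So $j(U,V)$ is uniform on $(0,1)$. In particular $\mu_C\ll m$, where $m$ is the probability measure with density $j(x,y)/x$.

For fixed $x>0$, the function $y\mapsto C(x,y)/x$ is the distribution function of the density $j(x,\cdot)/x$. Therefore $(x,y)\mapsto(x,C(x,y))$ sends $m$ to $\pi_\Pi$, and the conditional quantile function provides a measurable left inverse $m$-almost everywhere. The same map sends $\mu_C$ to $\pi_C$. It follows that
$$\operatorname{KL}(\pi_C\|\pi_\Pi)=\operatorname{KL}(\mu_C\|m)=\mathbb E\log c(U,V)+\mathbb E\log U-\mathbb E\log j(U,V).$$
The last two expectations both equal $-1$. ∎

The next result is a Pythagorean identity in the sense of Csiszár [7].

**Theorem 3.** *Let $C\in\mathcal C$ have Kendall distribution function $F$. Then $\operatorname{MI}(C^*)=J(F)$ and*
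$$\operatorname{MI}(C)=J(F)+\operatorname{KL}(\pi_C\|\pi^*). \tag{7}$$
*If $J(F)<\infty$, then*
$$\operatorname{MI}(C)-J(F)\ge2\,d_\infty(C,C^*)^2, \tag{8}$$
*so $C^*$ is the unique copula of maximal entropy with Kendall distribution function $F$.*

*Proof.* Suppose first that $\nu$ is not absolutely continuous or that $\lambda(N)>0$. Then $J(F)=\infty$, since for continuous $F$ we have $r=0$ on $N$. No element of $\mathcal P_F$ is absolutely continuous, in the second case by Lemma 2(i). Hence $\operatorname{MI}(C)=\operatorname{MI}(C^*)=\infty$ by Lemma 4.

Now let $\nu$ have density $f$ and let $\lambda(N)=0$. By (6), we have $d\pi^*/d\pi_\Pi=e^{\ell}$, where
$$\ell(x,z)=\log f(z)-\log r(x)+\log x-L(x,z).$$
Let $\pi\in\mathcal P_F$. The first three terms have integrable negative parts, and their integrals depend only on the marginals of $\pi$. By Lemma 2(ii), $\int L\,d\pi=1$. Hence $\ell$ has a $\pi$-integrable negative part and
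$$\int\ell\,d\pi=J(F)\qquad\text{for every }\pi\in\mathcal P_F. \tag{9}$$
Taking $\pi=\pi^*$ and using Lemma 4 gives $\operatorname{MI}(C^*)=J(F)$.

If $\pi_C\ll\pi^*$, integrate
$$\log\frac{d\pi_C}{d\pi_\Pi}=\log\frac{d\pi_C}{d\pi^*}+\ell$$
with respect to $\pi_C$. Both summands have integrable negative parts, so (9) yields (7).

Otherwise $\pi_C$ is not absolutely continuous with respect to $\pi_\Pi$ either, because it is concentrated on $\{\ell>-\infty\}$, where $\pi^*$ and $\pi_\Pi$ are equivalent. Both sides of (7) are then infinite.

Finally, (8) follows from (7), Pinsker's inequality and Lemma 1(i). ∎

**Example 1 (Archimax copulas).** Let $C_{\psi,A}\ne M$ be an Archimax copula with generator $\psi$ and Pickands dependence function $A$. Let $\tau_A$ be Kendall's $\tau$ of the extreme-value copula belonging to $A$. By [10, Section 3], $C_{\psi,A}^*$ is the Archimedean copula with transformed generator $z\mapsto\psi(z^{1-\tau_A})$. Theorem 3 shows that this generator describes the least informative model with the same Kendall distribution.

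In particular, all extreme-value copulas with Kendall's $\tau$ equal to $\tau<1$ have $F(t)=t-(1-\tau)t\log t$, and $J(F)$ is finite. Among them, the Gumbel copula is therefore the only one of maximal entropy.

## 6 Convergence of conditioned rank data

When $J(F)=\infty$, entropy does not distinguish between the copulas with Kendall distribution function $F$. The theorem of this section shows that $C^*$ is nevertheless the typical one.

A *Kendall class* is the set of all permutations of $\{1,\dots,n\}$ with a given empirical Kendall distribution function $F=F^K_{C_\sigma}$, that is, with a given multiset of code entries. All members of a class have the same associative copula $C^*=C_\sigma^*$.

**Theorem 4.** *There are absolute constants $c_1,c_2>0$ such that for every $n$, every non-empty Kendall class and every $\varepsilon>0$, a uniformly chosen member $\sigma$ of the class satisfies*
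$$\mathbb P\big[d_\infty(C_\sigma,C^*)>\varepsilon\big]\le c_1e^{-c_2n\varepsilon^2}.$$

The proof rests on two lemmas and on the usual sequential way of sampling permutations with one-sided restrictions (see [8]). Represent the prescribed code entries by tokens $\alpha=1,\dots,n$ with values $v_\alpha$, and set
$$k_i=\#\{\alpha:v_\alpha\le i-1\}-(i-1).$$
As the class is non-empty, $k_i\ge1$ for all $i$, and $k_n=1$.

At step $i=1,\dots,n$, choose uniformly one of the unused tokens of value at most $i-1$, and let $w_i$ be its value. Exactly $k_i$ tokens are available, whatever the earlier choices were. So all admissible assignments of tokens are equally likely. Each code in the class arises from the same number of assignments, and hence the resulting permutation is uniform on the class.

The step $T_\alpha$ at which token $\alpha$ is chosen satisfies
$$\mathbb P[T_\alpha=i]=\frac1{k_i}\prod_{j=v_\alpha+1}^{i-1}\Big(1-\frac1{k_j}\Big),\qquad i>v_\alpha. \tag{10}$$
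The first lemma shows that this scheme reproduces $\pi^*$ on average, with no discretization error.

**Lemma 5.** *For every token $\alpha$ and every $x$ in the interior of $I_i$, we have $p(x,v_\alpha/n)=n\,\mathbb P[T_\alpha=i]$. Consequently, $\mathbb E\,\pi_{C_\sigma}=\pi^*$.*

*Proof.* In the interior of $I_j$ we have $r(t)=(k_j+j-1)/n-t>0$, so $N$ is finite. Integrating $1/r$ gives, for $i>v_\alpha$,
$$S(x,v_\alpha/n)=\frac{n\,r(x)}{k_i}\prod_{j=v_\alpha+1}^{i-1}\Big(1-\frac1{k_j}\Big).$$
Now compare (6) with (10). For $i\le v_\alpha$ both sides vanish. The last assertion follows from (4). ∎

The second lemma compares the variables $T_\alpha$ with independent ones. When all $v_\alpha$ vanish, it is the permanent inequality of Carlen, Lieb and Loss [5].

**Lemma 6.** *For all functions $g_1,\dots,g_n\colon\{1,\dots,n\}\to(0,\infty)$,*
$$\mathbb E\prod_\alpha g_\alpha(T_\alpha)\le\prod_\alpha\big(\mathbb E\,g_\alpha(T_\alpha)^2\big)^{1/2}.$$

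*Proof.* We use the elementary inequality
$$\Big(\frac1k\sum_{j=1}^ka_j\Big)^2\le\prod_{j=1}^k\Big(1+\frac{a_j^2-1}k\Big),\qquad a_1,\dots,a_k>0. \tag{11}$$
To verify it, let $A=\{j:a_j\ge1\}$ and let $B$ be its complement. For numbers $u_j\ge-1$ of equal sign, $\prod(1+u_j)\ge1+\sum u_j$. Applying this separately to $A$ and $B$ bounds the right-hand side of (11) from below by
$$k^{-2}\Big(\sum_{j\in A}a_j^2+|B|\Big)\Big(|A|+\sum_{j\in B}a_j^2\Big).$$
The Cauchy–Schwarz inequality now gives (11).

Define positive numbers $\beta_\alpha(i)$ by $\beta_\alpha(n)=1$ and
$$\beta_\alpha(i-1)^2=\begin{cases}\frac1{k_i}g_\alpha(i)^2+\big(1-\frac1{k_i}\big)\beta_\alpha(i)^2&\text{if }i>v_\alpha,\\ \beta_\alpha(i)^2&\text{if }i\le v_\alpha.\end{cases}$$
By (10) and $k_n=1$, we have $\beta_\alpha(0)^2=\mathbb E\,g_\alpha(T_\alpha)^2$. Put
$$Y_i=\prod_{\alpha:T_\alpha\le i}g_\alpha(T_\alpha)\prod_{\alpha:T_\alpha>i}\beta_\alpha(i).$$
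Condition on the first $i-1$ steps, and set $a_\alpha=g_\alpha(i)/\beta_\alpha(i)$ for the $k_i$ available tokens. The conditional expectation of $Y_i/Y_{i-1}$ is
$$\Big(\frac1{k_i}\sum a_\alpha\Big)\prod\Big(1+\frac{a_\alpha^2-1}{k_i}\Big)^{-1/2},$$
where the sum and the product run over these tokens. By (11) it is at most $1$. Hence $\mathbb E\,Y_n\le Y_0$, which is the claim. ∎

*Proof of Theorem 4.* Let $\kappa_{i,v}$ be the measure $\mu_{C^*}$ conditioned on $\{x\in I_i,\ C^*(x,y)=v/n\}$. If this event is null, put $\kappa_{i,v}=0$. By Lemma 5, this happens for $v=v_\alpha$ only when $\mathbb P[T_\alpha=i]=0$. Consider the random probability measure
$$\hat\mu=\frac1n\sum_\alpha\kappa_{T_\alpha,v_\alpha}\ll\mu_{C^*},$$
with distribution function $H$.

By Lemma 5, $\mathbb E\,\hat\mu=\mu_{C^*}$, and the first marginal of each non-zero $\kappa_{i,v}$ is uniform on $I_i$. By (4), the map $(x,y)\mapsto(x,C^*(x,y))$ therefore sends $\hat\mu$ to $\pi_{C_\sigma}$. Lemma 1(ii) yields
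$$d_\infty(C_\sigma,C^*)\le2\,d_\infty(H,C^*). \tag{12}$$

Fix a Borel set $E$ and $|\theta|\le\frac12$, and put $X_\alpha=\kappa_{T_\alpha,v_\alpha}(E)\in[0,1]$. Since $e^u\le1+u+u^2$ for $|u|\le1$, and $\operatorname{Var}X_\alpha\le\mathbb EX_\alpha$, we have
$$\mathbb E\,e^{2\theta(X_\alpha-\mathbb EX_\alpha)}\le e^{4\theta^2\mathbb EX_\alpha}.$$
Lemma 6 now gives
$$\mathbb E\exp\big(\theta n(\hat\mu(E)-\mu_{C^*}(E))\big)\le\exp\big(2\theta^2n\,\mu_{C^*}(E)\big). \tag{13}$$
A chaining argument over dyadic rectangles, carried out in Appendix A.1, turns (13) into
$$\mathbb P\big[d_\infty(H,C^*)>\varepsilon/2\big]\le c_1e^{-c_2n\varepsilon^2}. \tag{14}$$
Together with (12) this proves the theorem. ∎

**Example 2 (The rate is optimal).** Let $\Lambda(C)=\mathbb E[UZ]=\int xC(x,y)\,d\mu_C$. For $D\in\mathcal C$, the function $xD(x,y)$ is the distribution function of some random vector $(X,Y)$. Therefore
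$$\int xD(x,y)\,d(\mu_C-\mu_D)=\mathbb E\big[(C-D)(X,Y)\big],$$
and it follows that $|\Lambda(C)-\Lambda(D)|\le2\,d_\infty(C,D)$.

Now let $n=3m$, and prescribe $2m$ code entries equal to $0$ and $m$ entries equal to $m$. The positions of the latter form a uniform $m$-subset of $\{m+1,\dots,3m\}$, and their sum has variance $m^2(2m+1)/12$. By (4),
$$4\,\mathbb E\,d_\infty(C_\sigma,C^*)^2\ge\operatorname{Var}\Lambda(C_\sigma)=\frac{m^4(2m+1)}{12\,n^6}\ge\frac1{1458\,n}.$$

Call a random permutation *Kendall-symmetric* if its probabilities are constant on Kendall classes. One example is the ranking of a sample of two independent continuous variables, conditioned on any event of positive probability that concerns the empirical Kendall distribution. Associative copulas are exactly the limits of such models.

**Corollary 1.** *For each $n$ let $\sigma_n$ be a Kendall-symmetric permutation of $\{1,\dots,n\}$.*

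*(i) Every subsequential limit in distribution of $(C_{\sigma_n})$ is almost surely associative.*

*(ii) If $F^K_{C_{\sigma_n}}$ converges weakly to a distribution function $F$, in probability, then $C_{\sigma_n}$ converges in probability to the associative copula with Kendall distribution function $F$.*

*Conversely, every associative copula is the limit of such a sequence.*

*Proof.* Conditioning on the class, Theorem 4 gives $d_\infty(C_{\sigma_n},C^*_{\sigma_n})\to0$ in probability. The associative copulas form a closed, hence compact, subset of $\mathcal C$, which proves (i).

By Theorem 1 and (F2), $C\mapsto F_C^K$ is a continuous bijection from this compact set onto the set of all Kendall distribution functions. It is therefore a homeomorphism, and (ii) follows.

For the converse, let $C$ be associative. The proof of Theorem 1 provides deterministic permutations whose empirical copulas converge to $C$. Draw $\sigma_n$ uniformly from their Kendall classes and apply (ii). ∎

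**Remark 2.** The number of inversions of $\sigma$ is $\binom n2-\sum_iw_i$, and the number of left-to-right minima is $\#\{i:w_i=0\}$. Hence Mallows permutations and, after a reflection, record-biased permutations are Kendall-symmetric. Their limits were computed in [22] and [3], and Corollary 1 explains why both are associative.

## 7 Convergence under repeated exchange

Take two independent points with law $\pi\in\mathcal P_F$, and apply the exchange $s$ with probability $\frac12$. By symmetry the two resulting points have a common law, which we denote by $Q\pi$. The first coordinates and the unordered pair of second coordinates do not change, so $Q\pi\in\mathcal P_F$.

By Theorem 1, the identity $\pi_{\mathcal TC}=Q\pi_C$ defines a map $\mathcal T\colon\mathcal C\to\mathcal C$ that preserves the Kendall distribution function.

**Theorem 5.** *For every $C\in\mathcal C$ we have $d_\infty(\mathcal T^mC,C^*)\to0$ as $m\to\infty$.*

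The map $Q$ is a collision operator of the kind studied in [4, 14], and as usual for such operators we argue through entropy production. The difficulty is that $\operatorname{KL}(Q^m\pi_C\|\pi^*)$ may be infinite for every $m$. The first of three lemmas shows that the relative entropy is nevertheless at most $1$ at every limit point.

**Lemma 7.** *The map $Q$ is weakly continuous on $\mathcal P_F$. If $\pi\in\mathcal P_F$, every limit point $\rho$ of $(Q^m\pi)$ has a density $h\le e^L$ with respect to $\pi^*$. In particular, $\operatorname{KL}(\rho\|\pi^*)\le1$.*

*Proof.* The exchange is continuous outside $\{z'=x\}\cup\{z=x'\}$, and this set is null for $\pi\otimes\pi$ whenever $\pi\in\mathcal P$. This proves continuity of $Q$.

For any law in $\mathcal P_F$, the probability that a random point is comparable with a given $(x,z)\in\Delta$ equals
$$\gamma(x,z)=F(x)-z\ \ge\ r(x).$$
If an exchange takes place, the first point becomes $(x,z')$, whose unrestricted law is $\lambda\otimes\nu$. Hence, as measures on $\Delta$,
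$$Q\pi\le\big(1-\tfrac\gamma2\big)\pi+\tfrac12\,\lambda\otimes\nu .$$
Induction gives
$$\gamma\,Q^m\pi\le\lambda\otimes\nu+\gamma\big(1-\tfrac\gamma2\big)^m\pi .$$
The mass of the last term tends to $0$. The function $\gamma$ is continuous outside countably many vertical lines, which are $\rho$-null. Passing to the limit, we obtain $\gamma\rho\le\lambda\otimes\nu$.

On $\{x\notin N\}$, the measure $\rho$ thus has density at most $1/r(x)$ with respect to $\lambda\otimes\nu$. There it gives no mass to the diagonal, and by Lemma 2(ii) it is concentrated on $\{L<\infty\}$. Comparison with (6) gives $h\le e^L$. On $\{x\in N\}$ we have $\rho=\pi^*$ by Lemma 2(i). Finally, $\int\log h\,d\rho\le\int L\,d\rho\le1$. ∎

For $\rho\in\mathcal P_F$, measure the failure of quasi-independence by
$$e(\rho)=\|\rho\otimes\rho-(\rho\otimes\rho)^s\| .$$

**Lemma 8.** *If $\rho\in\mathcal P_F$ and $\operatorname{KL}(\rho\|\pi^*)<\infty$, then*
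$$\operatorname{KL}(Q\rho\|\pi^*)\le\operatorname{KL}(\rho\|\pi^*)-\tfrac14e(\rho)^2 .$$

*Proof.* Put $P=\rho\otimes\rho$, $\bar P=\frac12(P+P^s)$ and $P^*=\pi^*\otimes\pi^*$. By Theorem 2, $P^*$ is invariant under $s$, so $\operatorname{KL}(P^s\|P^*)=\operatorname{KL}(P\|P^*)=2\operatorname{KL}(\rho\|\pi^*)$. Splitting the logarithms of the densities gives
$$2\operatorname{KL}(\rho\|\pi^*)=\operatorname{KL}(\bar P\|P^*)+\tfrac12\operatorname{KL}(P\|\bar P)+\tfrac12\operatorname{KL}(P^s\|\bar P).$$
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. So the first term is at least $2\operatorname{KL}(Q\rho\|\pi^*)$. By Pinsker's inequality, the other two add up to at least $\frac12e(\rho)^2$. ∎

**Lemma 9.** *Let $\rho_j\in\mathcal P_F$ have densities $h_j\le e^L$ with respect to $\pi^*$. If $e(\rho_j)\to0$, then $\operatorname{KL}(\rho_j\|\pi^*)\to0$.*

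*Proof.* See Appendix A.2. ∎

*Proof of Theorem 5.* Let $\Omega$ be the set of limit points of $(Q^m\pi_C)$ in the compact set $\mathcal P_F$. If $Q^{m_k}\pi_C\to\rho$, then any limit point of $(Q^{m_k-1}\pi_C)$ is mapped to $\rho$ by $Q$. So every element of $\Omega$ has a preimage in $\Omega$.

Given $\rho_0\in\Omega$, choose $\rho_1,\rho_2,\ldots\in\Omega$ with $Q\rho_{j+1}=\rho_j$. By Lemmas 7 and 8, the sequence $\operatorname{KL}(\rho_j\|\pi^*)$ is non-decreasing and bounded by $1$, and $\sum_{j\ge1}e(\rho_j)^2\le4$. Lemma 9 shows that this non-decreasing, non-negative sequence tends to $0$. Hence $\rho_0=\pi^*$.

It follows that $Q^m\pi_C\to\pi^*$ weakly, and Theorem 1 gives $\mathcal T^mC\to C^*$. ∎

**Example 3.** By Example 1, the iterates of an Archimax copula $C_{\psi,A}\neq M$ converge to the Archimedean copula with generator $z\mapsto\psi(z^{1-\tau_A})$. Those of any extreme-value copula, including the Marshall–Olkin copulas with their singular components, converge to the Gumbel copula with the same Kendall's $\tau$.

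## Appendix A. Auxiliary proofs

### A.1 Proof of inequality (14)

We may assume $\varepsilon\le2$. Choose the integer $l_0$ with $\varepsilon/16<2^{-l_0}\le\varepsilon/8$. Since $H$ is monotone and $C^*$ is $1$-Lipschitz in each argument, $d_\infty(H,C^*)$ exceeds the maximum of $|H-C^*|$ over the grid of mesh $2^{-l_0}$ by at most $\varepsilon/4$.

Say that a product of two half-open dyadic intervals has *level* $l$ if its shorter side has length $2^{-l}$. There are at most $4^{l+1}$ rectangles of level $l$, and each has $\mu_{C^*}$-measure at most $2^{-l}$. By binary expansion, for every grid point $(x,y)$ the set $(0,x]\times(0,y]$ is a disjoint union of rectangles of levels $l\le l_0$, with at most $2l+1$ of level $l$. Neither $\mu_{C^*}$ nor $\hat\mu$ charges the axes.

Put $\eta=1/300$ and $\delta_l=\eta\varepsilon2^{-l/4}$. Since $\sum_{l\ge0}(2l+1)2^{-l/4}<75$, we have $\sum_l(2l+1)\delta_l<\varepsilon/4$. So $d_\infty(H,C^*)>\varepsilon/2$ implies that some rectangle $E$ of some level $l\le l_0$ satisfies $|\hat\mu(E)-\mu_{C^*}(E)|>\delta_l$.

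Apply (13) with $\theta=\pm2^l\delta_l/4$. This is allowed because $|\theta|\le\eta\varepsilon2^{l_0}/4<4\eta$. Markov's inequality gives
$$\mathbb P\big[|\hat\mu(E)-\mu_{C^*}(E)|>\delta_l\big]\le2\exp\big(-n2^l\delta_l^2/8\big)=2\exp\big(-u\,2^{l/2}\big),$$
where $u=\eta^2n\varepsilon^2/8$. For $u\ge1$, the sum over all rectangles is at most $c_1e^{-u}$ with
$$c_1=8\sum_{l\ge0}4^l\exp\big(1-2^{l/2}\big)<\infty .$$
For $u<1$ we have $c_1e^{-u}>1$, so the bound is trivial. This proves (14) with $c_2=\eta^2/8$. ∎

### A.2 Proof of Lemma 9

*Step 1: weak convergence.* Since $s$ is almost everywhere continuous, every weak limit point $\rho$ of $(\rho_j)$ satisfies $e(\rho)=0$. Theorems 1 and 2 and (F2) give $\rho=\pi^*$. Hence $\rho_j\to\pi^*$ weakly.

It follows that $R_{\rho_j}(x,z)\to R_{\pi^*}(x,z)$ whenever $F$ is continuous at $z$. This extends to all $z<x$, because $F$ is right-continuous and
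$$0\le R_\rho(x,z')-R_\rho(x,z)\le F(z')-F(z)$$
for $z\le z'\le x$ and all $\rho\in\mathcal P_F$.

*Step 2: convergence of the densities.* Let $\rho\in\mathcal P_F$, let $g\colon\Delta\to[0,1]$ be measurable, and put $\tilde g(x,z)=\int_z^xg(t,z)\,dt$. The functions
$$\Phi_1=r(z)\,g(x,z)\,\mathbf 1\{z'\le x<x'\},\qquad\Phi_2=\tilde g(x,z)\,\mathbf 1\{z'\le z\le x'\}$$
on $\Delta^2$ take values in $[0,1]$ and vanish on non-comparable pairs. We have
$$\Phi_1\circ s=r(z')\,g(x,z')\,\mathbf 1\{z'\le x<x'\},\qquad\Phi_2\circ s=\tilde g(x,z')\,\mathbf 1\{z\le z'\le x\}.$$
With $P=\rho\otimes\rho$, Fubini's theorem gives
$$\int\Phi_1\,dP=\int r(x)r(z)\,g\,d\rho,$$
$$\int\Phi_1\circ s\,dP=\int r(z)\,\tilde g\,d\rho=\int\Phi_2\,dP,$$
$$\int\Phi_2\circ s\,dP=\int_\Delta g\,R_\rho\,d(\lambda\otimes\nu).$$
Therefore
$$\Big|\int r(x)r(z)\,g\,d\rho-\int_\Delta g\,R_\rho\,d(\lambda\otimes\nu)\Big|\le2\,e(\rho).$$
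Apply this to $\rho_j$ and to $\pi^*$, for which $e(\pi^*)=0$, with $g$ the indicator of $\{h_j>1\}$ and of its complement. We obtain
$$\int r(x)r(z)\,|h_j-1|\,d\pi^*\le4\,e(\rho_j)+\int_\Delta|R_{\rho_j}-R_{\pi^*}|\,d(\lambda\otimes\nu),$$
and the right-hand side tends to $0$ by Step 1 and dominated convergence.

Over a component $(a,b)$ we have $r(x)r(z)>0$ for $\pi^*$-almost every $(x,z)$. Indeed, $z\in[a,b)$, the function $r$ is positive on $(a,b)$, and $\nu(\{a\})=r(a)$. On $\{x\in N\}$ we have $h_j=1$ by Lemma 2(i). Hence $h_j\to1$ in $\pi^*$-measure.

*Step 3: convergence of the entropies.* By Lemma 2(ii), $\int Lh_j\,d\pi^*=\int L\,d\pi^*<\infty$ for all $j$. Scheffé's lemma gives $Lh_j\to L$ in $L^1(\pi^*)$. Since
$$-1\le h_j\log h_j\le Lh_j,$$
the functions $h_j\log h_j$ are uniformly integrable. They tend to $0$ in measure, so $\operatorname{KL}(\rho_j\|\pi^*)=\int h_j\log h_j\,d\pi^*\to0$. ∎
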